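\documentclass[12pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gl}{gin_{lex}}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hilb}{Hilb}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\AA{\mathbb{A}}
\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\fn{\mathfrak{n}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Lexicographic generic initial ideals]{Lexicographic generic initial ideals of curves, threefolds and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

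\begin{abstract}
Conca and Sidman expressed the regularity of the lexicographic generic initial ideal of a smooth complete intersection curve in $\PP^3$ as a polynomial in the degrees of its equations. We compute this regularity for every reduced curve, whatever its singularities, and for every smooth threefold. For a threefold of degree at least $8$ that is not a hypersurface, it is an explicit function of the Hilbert polynomial minus five times the number of quadruple points of a general projection to $\PP^4$. For general complete intersections of any fixed dimension and codimension, we show that the regularity is given by finitely many polynomials in the degrees, and by a single polynomial once all the degrees are large.
\end{abstract}
\maketitle

\section{Introduction}

Let $X\subset\PP^r$ be a closed subscheme over an algebraically closed field of characteristic zero, let $I_X$ be its saturated ideal, and put
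\[M(X)=\reg\gl I_X .\]
This is the largest degree in the reduced lexicographic Gr\"obner basis of $I_X$ in generic coordinates. Conca and Sidman \cite[Theorem 1.1]{CS} proved that a smooth complete intersection curve $C\subset \PP^3$ of type $(a,b)\ne(2,2)$, with $a,b>1$, has
\[M(C)=1+\tfrac12\,ab(a-1)(b-1).\]
We extend this result to arbitrary singularities and to higher dimension, by iterating Green's partial elimination ideals \cite{green}.

Ahn \cite{ahn} showed that $M(C)=\max\{d,1+\binom{d-1}{2}-g\}$ for a smooth integral curve of degree $d$ and genus $g$. Ahn, Kwak and Song \cite{AKS2} proved the same formula for integral curves with planar singularities. It fails in general \cite[Example 4.3]{CS}. Our first theorem gives the correct formula, and says exactly which singularities contribute a correction.

\begin{thm}\label{thm:curves}
Let $C\subset\PP^r$, $r\geq3$, be a reduced curve of degree $d$ and arithmetic genus $g$. Then
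\[M(C)=\max\Big\{d,\ 1+\binom{d-1}{2}-g-\sum_{\xi\in \operatorname{Sing} C}\epsilon_\xi\Big\},\]
where $\epsilon_\xi\geq0$ is the local invariant of Definition \ref{def:eps}. If $(B,\fn)$ is the local ring of a general hyperplane section of $C$ through $\xi$, then $\epsilon_\xi=0$ if and only if $\dim\fn/\fn^2\leq2$ and $\dim \fn^2/\fn^3\leq1$.
\end{thm}

In higher dimension, Ahn, Kwak and Song computed $M$ for smooth surfaces lying on a quadric in $\PP^4$ \cite{AKS1}, and raised the general problem in codimension two at the end of \cite{AKS2}. For threefolds, the iterated double loci of generic projections need not be reduced, and Theorem \ref{thm:curves} is what lets us handle them. For a polynomial $P(t)=Dt^m/m!+(\text{lower terms})$, put
\[(\partial_mP)(t)=\binom{t+m+1}{m+1}-\binom{t+m+1-D}{m+1}-(-1)^mP(D-m-2-t).\]
If $P_C$ is the Hilbert polynomial of a curve, then $\partial_1P_C=\binom{d-1}{2}-g$.

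\begin{thm}\label{thm:threefolds}
Let $X\subset\PP^r$ be a smooth irreducible threefold of degree $d\geq 8$ that is not a hypersurface in its linear span. Let $q$ be the number of quadruple points of a general projection of $X$ to $\PP^4$. Then
\[M(X)=3+\partial_1\partial_2\partial_3P_X-5q .\]
\end{thm}

Proposition \ref{prop:max} gives a formula valid in every degree. Corollary \ref{cor:ci} gives an explicit polynomial in $a$ and $b$ for all smooth complete intersections of type $(a,b)$ in $\PP^5$; as in \cite{CS}, the only exception is $(2,2)$. Unlike the case of smooth curves, the Hilbert polynomial does not determine $M(X)$ (Example \ref{ex:flag}).

Polynomial dependence on the degrees persists in every dimension. Let $M_n(a_1,\dots,a_c)$ be the value of $M$ on a general complete intersection of type $(a_1,\dots,a_c)$ in $\PP^{n+c}$.

\begin{thm}\label{thm:poly}
For all $n,c\geq1$ there is an integer $a_0$ such that $M_n(a_1,\dots,a_c)$ agrees with a polynomial whenever all $a_j\geq a_0$. More generally, if some of the $a_j$ are fixed at values less than $a_0$, then $M_n$ agrees with a polynomial in the others whenever these are at least $a_0$. Thus finitely many polynomials describe $M_n$ for all degree sequences.
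\end{thm}

The proof of Theorem \ref{thm:poly} does not make $a_0$ or the polynomials explicit. For $n\geq4$ we do not know whether ``general'' can be replaced by ``smooth''.

We fix notation in \S2. In \S3 we establish a recursion for $M$ and some facts about general projections. Curves are treated in \S4, threefolds in \S5, and general complete intersections in \S6.

\section{Notation and terminology}

By the Lefschetz principle we may work over $\CC$. We give $\PP^N$ the coordinates $x_0,\dots,x_N$ and order them by $x_N>\dots>x_0$, which is opposite to the convention of \cite{CS}. The projection $\pi:\PP^N\dashrightarrow\PP^{N-1}$ forgets $x_N$, and $o$ denotes its centre. We write $P_Z(t)$ and $H_Z(u)$ for the Hilbert polynomial and Hilbert series of $Z\subsetneq\PP^N$, and we set $M(\emptyset)=0$. Curves have pure dimension one.

A generic initial ideal is Borel-fixed: if it contains a monomial $x_im$, then it contains $x_jm$ for all $j>i$. The regularity of a Borel-fixed ideal is the largest degree of a minimal generator, and its saturation is obtained by setting $x_0=1$; see \cite{green} and \cite[\S15.9]{eisenbud}. We put
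\[G(Z)=(\gl I_Z)^{\sat}.\]

Generic coordinates remain generic after a general change of $x_0,\dots,x_{N-1}$, and such a change commutes with the constructions below; compare \cite[Proposition 3.3]{CS}. So we may choose the centres of the successive projections one at a time, each general with respect to the schemes constructed before it. This is what \emph{in generic coordinates} will mean.

\begin{lem}\label{lem:sat}
$M(Z)$ is the largest degree of a minimal generator of $G(Z)$.
\end{lem}

\begin{proof}
Let $J=\gl I_Z$ and $m=\reg J^{\sat}$. The scheme defined by $J$ is a flat limit of translates of $Z$. By semicontinuity, for $t\geq m-1$ the twists by $t$ of both ideal sheaves have no higher cohomology. They have the same Euler characteristic, so $\dim J_t=\dim (I_Z)_t=\dim (J^{\sat})_t$. Hence $J$ agrees with $J^{\sat}$ in degrees $\geq m-1$, and $\reg J=m$.
\end{proof}

\section{Partial elimination ideals}

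\subsection{A recursion for the regularity}
Let $Z\subset\PP^N$ be in generic coordinates. The $p$-th partial elimination ideal $K_p$ of $I_Z$ consists of the coefficients of $x_N^p$ in the elements of $I_Z$ of degree at most $p$ in $x_N$. Let $Z_p\subset\PP^{N-1}$ be the scheme it defines. Then $Z_0$ is the scheme-theoretic image of $Z$, and $Z_0\supseteq Z_1\supseteq\cdots$.

On a chart $x_j\neq0$ of $\PP^{N-1}$, put $t=x_N/x_j$ and $\cF_p=\sum_{i\leq p}\cO\, t^i\subset\pi_*\cO_Z$, with $\cF_{-1}=0$. Dehomogenizing the definition gives
\begin{equation}\label{eq:local}
\cI_{Z_p}=\{h\in\cO: ht^p\in\cF_{p-1}\},\qquad \cO_{Z_p}\cong\cF_p/\cF_{p-1}.
\end{equation}
This description commutes with completion. By Nakayama's lemma, $Z_p$ is supported at the points where the fibre of $Z$ has length greater than $p$.

The next statement is a saturated version of a recursion in \cite{ahn,AKS1}.

\begin{prop}\label{prop:rec}
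Let $Z$ be non-empty of codimension at least $2$. Then
\[G(Z)=\sum_px_N^p\,G(Z_p),\qquad M(Z)=\max\{p+M(Z_p): Z_p\neq\emptyset\}.\]
\end{prop}

\begin{proof}
We have $\gl I_Z=\bigoplus_p x_N^p\gl K_p$ by \cite[Lemma 3.2, Proposition 3.3]{CS}. The ideals $K_p$ and $I_{Z_p}$ agree in large degrees, so setting $x_0=1$ gives the first formula.

Let $m\neq1$ be a minimal generator of $G(Z_p)$. If $p>0$ and $x_N^{p-1}m\in G(Z)$, the Borel property puts $x_N^pm/x_j$ in $G(Z)$ for any $x_j$ dividing $m$, which is impossible. So $x_N^pm$ is a minimal generator of $G(Z)$. The only other possible generator is $x_N^s$, where $s$ is least with $Z_s=\emptyset$, and $s\leq s-1+M(Z_{s-1})$. Now apply Lemma \ref{lem:sat}.
\end{proof}

In particular an isomorphic general projection does not change $M$, as Ahn showed for integral schemes \cite{ahn}. Divisorial parts are also easy to remove. If $I_Z=F\cdot I_{Z'}$ for a form $F$, then $G(Z)=x_N^{\deg F}G(Z')$, so
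\begin{equation}\label{eq:div}
M(Z)=\deg F+M(Z').
\end{equation}

\subsection{General projections}
The following lemma is the classical argument with focal points; compare \cite{ran}.

\begin{lem}\label{lem:focal}
Let $V_1,\dots,V_k\subset\PP^N$ be smooth locally closed subvarieties of codimension at least $2$. If a general point of $\PP^N$ lies on a line containing distinct points $v_i\in V_i$, then $\sum_i(\codim V_i-1)\leq N-1$. In particular, the fibres of a general projection of a scheme of codimension at least $2$ have at most $N-1$ points.
\end{lem}

\begin{proof}
Choose a smooth variety $B$ of dimension $N-1$ parametrizing such lines $L$, together with their points $v_i$, so that the lines fill a dense set. For general $b\in B$, the map
\[T_bB\otimes\cO_L\to N_{L/\PP^N}=\cO_L(1)^{N-1}\]
is generically bijective, by generic smoothness. Its determinant has degree $N-1$, and its rank at $v_i$ is at most $\dim V_i$. This gives the inequality. For the last assertion, stratify the scheme by smooth varieties.
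\end{proof}

\begin{lem}\label{lem:double}
Let $Z\subset\PP^N$, $N\geq3$, have codimension at least $2$. Let $Y$ be a union of components of dimension $N-2$ along which $Z$ is generically reduced, and let $U\subset Y$ be dense and open. For a general centre $o$, let $Y^+$ be the closure of the set of points with at least two preimages in $Y$.

Then $Y^+$ is empty or of pure dimension $N-3$. Over a general point of any component of $Y^+$, the fibre of $Z$ consists of two points of $U$, and the two branches map isomorphically to smooth transversal hypersurfaces. Near such a point, $Z_1$ is the reduced scheme $Y^+$.
\end{lem}

\begin{proof}
The triples $(v,v',o)$, with $v\neq v'$ in $Y$ and $o$ on the line $vv'$, form a variety of pure dimension $2N-3$. Its fibre over a general $o$ is empty or of pure dimension $N-3$. At a general point of each component of this fibre, $v$ and $v'$ lie in $U$ and are smooth points of $Z$.

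To describe the fibre of $Z$, cut with a general $\PP^3$ through $o$ and so assume $N=3$. The line contains no third point of $Z$, by Lemma \ref{lem:focal}. The tangent lines at $v$ and $v'$ span $\PP^3$ by Terracini's lemma, so they project to distinct lines.

Finally, let $h$ and $h'$ be local equations of the two hypersurfaces. Then $\pi_*\cO_Z/\cF_0\cong\cO/(h,h')$, and $t$ generates this module because it separates $v$ from $v'$. Hence $\cI_{Z_1}=(h,h')$.
\end{proof}

\section{The lexicographic gin of a reduced curve}

Let $C\subset\PP^r$ be a reduced curve in generic coordinates, with images $C'\subset\PP^3$ and $\overline C\subset\PP^2$. The map $C\to C'$ is injective, and is an isomorphism at smooth points. By Lemmas \ref{lem:focal} and \ref{lem:double}, each singular point of $C$ is alone in its fibre over $\overline C$. Apart from the images of these points, the singularities of $\overline C$ are nodes with two smooth preimages. Let $\nu$ be the number of these nodes.

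\begin{defn}\label{def:eps}
Let $\xi$ be a singular point of $C$, with completed local ring $\cO$. Let $x,y,z$ be the functions $x_3/x_0$, $x_2/x_0$, $x_1/x_0$ minus their values at $\xi$. Let $A\subset\cO$ be the image of $\CC[[y,z]]$, that is, the completed local ring of $\overline C$. Put
\[\lambda_\xi=\min\{e\geq0:(y,z)^ex\subset A\},\qquad \epsilon_\xi=\dim_\CC\cO/A-\lambda_\xi .\]
\end{defn}

These numbers depend only on the germ of $C\subset\PP^r$ at $\xi$. In characteristic zero, the $e$-th powers of general linear forms span all forms of degree $e$. As $z$ is general, it follows that
\begin{equation}\label{eq:lambda}
\lambda_\xi=\min\{e: z^ex\in A\}=\dim_\CC\,(A+\CC[[z]]x)/A .
\end{equation}
In particular $\epsilon_\xi\geq0$.

\begin{lem}\label{lem:eps}
Let $B=\cO/z\cO$, with maximal ideal $\fn$.
\begin{enumerate}
\item $\epsilon_\xi=0$ if and only if $\dim\fn/\fn^2\leq2$ and $\dim\fn^2/\fn^3\leq1$. This holds if $C\subset\PP^3$ and $\xi$ has multiplicity at most $4$.
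\item If $C\subset\PP^3$ has $s$ smooth branches at $\xi$, with distinct tangent lines not all in one plane, then $\lambda_\xi=s-2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:lambda} and Nakayama's lemma, $\epsilon_\xi=0$ if and only if $B$ is spanned by $x$ and the powers of $y$. Suppose it is. Then either $\dim\fn/\fn^2\leq1$, or $x,y$ is a basis of $\fn/\fn^2$ and $\fn^2$ is spanned by the $y^j$ with $j\geq2$. Both inequalities follow.

Conversely, assume the inequalities. Then $x$ and $y$ span $\fn/\fn^2$. For $j\geq2$, Macaulay's theorem gives $\dim\fn^j/\fn^{j+1}\leq1$, and this space is spanned by $y^j$ because $y$ is general. For the last assertion, note that $\dim B$ is the multiplicity, and that $x,y$ generate $\fn$ when $C\subset\PP^3$.

(2) The ring $A$ is an ordinary $s$-fold point. Its conductor is $z^{s-1}\widetilde A$, where $\widetilde A=\CC[[z]]^s$ is the normalization. Hence $(y,z)^{s-2}x\subset A$.

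On the $i$-th branch write $y=b_iz+\cdots$ and $x=c_iz+\cdots$; the $b_i$ are distinct. The polynomial $\phi$ of degree $j<s$ with $\phi(b_i)=c_i$ has $j\geq2$, since the tangent lines are not coplanar. Suppose that $y^{s-1-j}z^{j-2}x=h(y,z)$ in $\cO$. No non-zero form of degree less than $s$ vanishes on all $s$ tangent directions, so $h$ has order at least $s-2$. Comparing coefficients of $z^{s-2}$, we find that $b^{s-1-j}\phi(b)$ agrees at all the $b_i$ with a polynomial of degree at most $s-2$. This is impossible, as it has degree exactly $s-1$. So $(y,z)^{s-3}x\not\subset A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Consider the finite scheme $Z=(C')_1\subset\PP^2$. It is reduced at the $\nu$ nodes, and its local ring at the image of $\xi$ is $A/(A:_Ax)$. A general projection to $\PP^1$ separates the points of $Z$. By \eqref{eq:lambda}, the scheme-theoretic image has degree
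\begin{equation}\label{eq:e}
e=\nu+\sum_\xi\lambda_\xi=\binom{d-1}{2}-g-\sum_\xi\epsilon_\xi .
\end{equation}
The second equality holds because $\binom{d-1}2-g=\chi(\cO_C)-\chi(\cO_{\overline C})$ is the length of $\cO_C/\cO_{\overline C}$.

By Proposition \ref{prop:rec}, the only minimal generator of $G(C)$ in $\CC[x_1,x_2]$ is $x_2^d$, and $x_3x_1^e$ is another minimal generator. By the Borel property, $G(C)$ contains every monomial of degree $e+1$ in $x_1,\dots,x_r$ that involves some $x_i$ with $i\geq3$. So no minimal generator involving such a variable has larger degree. Lemma \ref{lem:sat} gives $M(C)=\max\{d,1+e\}$, and Lemma \ref{lem:eps} gives the last assertion.
\end{proof}

\begin{ex}
The curve in \cite[Example 4.3]{CS} has $d=9$, $g=10$, and one singular point, parametrized by $(s^6,s^8,s^9)$. The semigroup $\langle6,8,9\rangle$ of $\cO$ has $10$ gaps. The semigroup $\langle6,8,25\rangle$ of $A$ has $18$ gaps, the largest being $35$. So $\dim\cO/A=8$. After linear changes that do not affect $\lambda_\xi$, the functions $z,y,x$ have orders $6,8,9$. Then $z^3yx$ has order $35$, while all elements of $(y,z)^5x$ have order at least $39$. Hence $\lambda_\xi=5$, $\epsilon_\xi=3$ and $M(C)=1+28-10-3=16$. This is the value found by computer in \cite{CS}.
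\end{ex}

\section{The lexicographic gin of a smooth threefold}

We first recall a standard consequence of duality; see for instance \cite{KLU}.

\begin{lem}\label{lem:cond}
Let $Y$ be a reduced Cohen--Macaulay projective scheme of pure dimension $m$. Let $\phi:Y\to\PP^{m+1}$ be finite and birational onto a hypersurface $\overline Y$ of degree $D$, and let $Y'\subset\overline Y$ be defined by the conductor. Then there is an exact sequence
\[0\to\cO(-D)\to\cI_{Y'}\to\phi_*\omega_Y(m+2-D)\to0.\]
The scheme $Y'$ is empty or Cohen--Macaulay of pure dimension $m-1$, and $P_{Y'}=\partial_mP_Y$.
\end{lem}

\begin{proof}
The conductor is $\mathcal{H}om(\phi_*\cO_Y,\cO_{\overline Y})=\phi_*\omega_Y\otimes\omega_{\overline Y}^{-1}$, which gives the sequence. The conductor and $\cO_{\overline Y}$ have depth $m$ at closed points, so $\cO_{Y'}$ has depth at least $m-1$. Serre duality gives the Hilbert polynomial.
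\end{proof}

Let $X$ be a smooth irreducible threefold of degree $d$ that is not a hypersurface in its span, so $d\geq3$. Isomorphic general projections do not change $M$, so we may assume $X\subset\PP^7$, possibly degenerate. Let $W_j$ be its image in $\PP^j$ in generic coordinates. By Mather's theorem \cite{mather}, the maps $X\to\PP^j$ are locally stable for $j=4,5,6$. This gives the following analytic normal forms.
\begin{itemize}
\item $W_6$ is singular only at a finite number $\gamma_0$ of transversal double points.
\item $W_5$ is singular along a smooth curve $\Gamma$, possibly empty. There it is either two transversal sheets or the image of $(u,v,s)\mapsto(u,v,s^2,us,vs)$. In both cases the conductor is the ideal of $\Gamma$.
\item $W_4$ is locally a normal crossing of at most four sheets, or $x^2=zy^2$, or $w(x^2-zy^2)=0$, in coordinates $x,y,z,w$.
\end{itemize}

Let $Y_1\subset\PP^4$ be the conductor scheme of $X\to W_4$. It is generically reduced, and hence a reduced Cohen--Macaulay surface. It is smooth outside the smooth curve $T$ of ordinary triple points of $W_4$ and a finite set $\Sigma$. The set $\Sigma$ consists of the $q$ quadruple points and the points of the last type. By \eqref{eq:local}, the scheme $(W_5)_1$ is contained in $Y_1$. It contains the general points of $Y_1$, whose two preimages remain distinct in $W_5$. Therefore $(W_5)_1=Y_1$.

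Let $Y_2\subset\PP^3$ be the conductor scheme of $Y_1\to\pi(Y_1)$. Put $d_1=\deg Y_1$, $d_2=\deg Y_2$ and $d_3=\partial_1P_{Y_2}=\partial_1\partial_2\partial_3P_X$.

\begin{lem}\label{lem:Y2}
The scheme $Y_2$ is empty or a reduced curve, and $(Y_1)_1=Y_2$. At the image $\xi$ of a quadruple point we have $\lambda_\xi=\epsilon_\xi=5$. At every other singular point of $Y_2$ we have $\epsilon_\xi=0$.
\end{lem}

\begin{proof}
The support of $Y_2$ is the locus over which $Y_1\to\pi(Y_1)$ is not an isomorphism. We describe it near $\pi(L)$, for each line $L$ through the general centre $o\in\PP^4$.

(a) \emph{$L$ meets $Y_1$ only at smooth points.} Mather's theorem also applies to the smooth locus of a singular variety \cite{mather,ABO}. So the image is a normal crossing of at most three sheets, or a Whitney umbrella. The locus has at most three branches, all smooth.

(b) \emph{$L$ contains a point of $\Sigma$.} Then its direction is general, and by Lemma \ref{lem:focal} it contains no other point of $Y_1$.

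At a quadruple point, the four sheets of $W_4$ are graphs $t=h_i$ over $\PP^3$, and the functions $h_i-h_4$, $i\leq 3$, are local coordinates on $\PP^3$. The six sheets of $Y_1$ map isomorphically to the planes $h_i=h_j$. The locus is the union of the pairwise intersections of these planes. It is the cone over the seven points of $\PP^2$ whose coordinates are $0$ or $1$.

At a point of the other type, $Y_1$ is the union of the plane $x=y=0$ and the umbrella $w=x^2-zy^2=0$. Use $\pi$ to identify $w=0$ with an open set of $\PP^3$. The plane maps isomorphically to a surface $x=y\,h(y,z)$ with $h(0)\neq0$. This surface meets the umbrella where $y^2(h^2-z)=0$, that is, along the $z$-axis. So the locus is smooth.

(c) \emph{$L$ meets $Y_1$ only at a point $v\in T$.} Write $W_4$ as $u_1u_2u_3=0$, and let $H_i(v)$ be the tangent hyperplane of $u_i=0$. The sheets of $Y_1$ are $u_i=u_j=0$. Their tangent planes along $T$ sweep out a set of dimension at most $3$. So $o$ lies on at most one $H_i(v)$, and the sheets map isomorphically to smooth surfaces containing the smooth curve $\pi(T)$. If $o$ lies on no $H_i(v)$, these surfaces are pairwise transversal and the locus is $\pi(T)$.

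If $o\in H_3(v)$, only the images of the two sheets in $u_3=0$ are tangent. Write them as $z=0$ and $z=y\,h(y,w)$, where $\pi(T)=\{y=z=0\}$. Up to a unit, $h(0,w)$ is the value at $o$ of an equation of $H_3$ at the point of $T$ with parameter $w$. As $o$ varies, these values form a base point free linear system on a triple cover of $T$. By Bertini's theorem this case occurs finitely often, and $h(0,w)$ has a simple zero. So the locus has at most two branches, both smooth.

(d) \emph{$L$ contains $v\in T$ and another point $v'$ of $Y_1$.} By Lemma \ref{lem:focal}, $v'$ is a smooth point and there is no third point. The triples $(v,v',o)$ form a variety of dimension $4$, so there are finitely many such lines. By Terracini's lemma, the tangent line of $T$ at $v$ and the tangent plane of $Y_1$ at $v'$ span $\PP^4$. Hence the sheet at $v'$ maps isomorphically to a smooth surface transversal to $\pi(T)$.

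Moreover, $o$ lies on no $H_i(v)$. Otherwise this would hold on a whole component of the variety of triples. Then $H_i(v)$ would contain the component of $Y_1$ through $v'$, and hence both tangent spaces. So the locus has four smooth branches: $\pi(T)$, and the intersections of the sheet from $v'$ with the three sheets from $v$.

By Lemma \ref{lem:cond}, $Y_2$ is a Cohen--Macaulay curve or is empty. A general point of a component is either a transversal double point or a general point of $\pi(T)$. In the second case, a transversal slice is a projection of three coordinate axes onto three concurrent lines in a plane, and the $\delta$-invariant rises from $2$ to $3$. In both cases $\cO_{Y_1}/\cO_{\pi(Y_1)}$ has length one at the generic point. Thus $Y_2$ is reduced. The scheme $(Y_1)_1$ is contained in $Y_2$ and has the same support, so the two are equal.

Away from the images of the quadruple points, $Y_2$ has multiplicity at most $4$, and Lemma \ref{lem:eps}(1) applies. The seven points in (b) lie on no conic, so their Hilbert function is $1,3,6,7,7,\dots$. The cone over them therefore has $\delta=6+4+1=11$. Its general plane projection has $\delta=\binom72=21$, so $\dim\cO/A=10$. Lemma \ref{lem:eps}(2) gives $\lambda_\xi=5$.
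\end{proof}

\begin{prop}\label{prop:max}
In every degree,
\[M(X)=\max\{d,\ 1+d_1,\ 2+d_2,\ 3+d_3-5q,\ 1+M(\Gamma),\ 1+\gamma_0\}.\]
Here $M(\Gamma)$ is given by Theorem \ref{thm:curves}. The last two terms may be omitted if $X$ lies in a $\PP^5$.
\end{prop}

\begin{proof}
Over $\PP^6$ and $\PP^5$, the module $\cO_X$ is locally generated by two elements, so $(W_7)_2=(W_6)_2=\emptyset$. The argument used for $(W_5)_1$ shows that $(W_6)_1=\Gamma$, and that $(W_7)_1$ consists of $\gamma_0$ reduced points. The latter scheme has $M=\gamma_0$ by \cite[Corollary 5.3]{CS}. By Proposition \ref{prop:rec}, it remains to show that $M(W_5)$ is the maximum of the first four terms.

Put $e=d_3-5q$. By Lemma \ref{lem:Y2}, this is the number \eqref{eq:e} for $Y_2$, or $0$ if $Y_2=\emptyset$. Proposition \ref{prop:rec} and Theorem \ref{thm:curves} show that $M(W_5)$ is at least that maximum, and that $G(W_5)$ contains
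\[x_4^d,\qquad x_5x_3^{d_1},\qquad x_5x_4x_2^{d_2},\qquad x_5x_4x_3x_1^e.\]

Let $m$ be a minimal generator of $G(W_5)$, and write $m=m'm''$ with $m'\in\CC[x_3,x_4,x_5]$ and $m''\in\CC[x_1,x_2]$. If $m'$ is divisible by $x_5x_ix_j$ with $i\geq4$ and $j\geq3$, then $\deg m\leq3+e$ by the Borel property. If $m'$ is free of $x_5$, or equals $x_5x_3^l$ or $x_5x_4$, then $m$ is one of the first three monomials above. This is because the images of $W_5$, $Y_1$, $Y_2$ in $\PP^4$, $\PP^3$, $\PP^2$ are hypersurfaces.

The remaining case is $m'=x_5^2$. The scheme $Z=(W_5)_2$ is supported on the closure of $T$. In the notation of \eqref{eq:local}, $\cF_0=\cO_{W_4}$ has depth $3$ and $\cF_1/\cF_0\cong\cO_{Y_1}$ has depth $2$ at closed points. Hence $\cO_X/\cF_1$ has positive depth, and so does its submodule $\cO_Z$. Thus the image of $Z$ in $\PP^2$ is a divisor, possibly empty, and $m=x_5^2x_2^l$ for some $l$. The Borel property gives $x_5^2x_2^{d_2}\in G(W_5)$, so $l\leq d_2$. Now apply Lemma \ref{lem:sat}.
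\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threefolds}]
We show that $3+e$, with $e=d_3-5q$, is the largest term in Proposition \ref{prop:max}. We use Castelnuovo's bound \cite{harris} in the following form: an integral non-planar curve of degree $D$ has $\binom{D-1}2-p_a\geq D(D-2)/4$.

Applied to a general curve section of $X$, it gives $d_1\geq d(d-2)/4$. So $d_1\geq12$ and $d_1>d$. By Franchetta's theorem, the double curve of a general projection to $\PP^3$ of a smooth irreducible surface is irreducible, unless the surface is a Veronese surface of degree $4$; see \cite{franchetta,MP}. So a general hyperplane section $E$ of $Y_1$ is integral. It is a double curve of an integral surface of degree $d<2d_1$, so it is not planar. Hence
\[d_2\geq d_1(d_1-2)/4\geq\tfrac52d_1 .\]

Let $\Delta$ be a general plane section of $Y_2$, with Hilbert function $h_\Delta$. Restricting the sequence of Lemma \ref{lem:cond} to the plane embeds $H^1(\cI_\Delta(i))$ in $H^1(\omega_E(i+3-d_1))$. So $h_\Delta(i)=d_2$ for $i\geq d_1-2$. We always have $h_\Delta(i)\geq\min\{i+1,d_2\}$ and $p_a(Y_2)\leq\sum_{i\geq1}(d_2-h_\Delta(i))$. Since $d_3=\binom{d_2-1}2-p_a(Y_2)$, we get
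\[d_3\geq\sum_{i\geq d_1-2}\max\{d_2-i-1,0\}=\binom{d_2-d_1+2}{2}.\]
Each quadruple point contributes $10$ to $d_3$. Therefore
\[e\geq\tfrac12d_3\geq\tfrac14(d_2-d_1)^2\geq\max\Big\{d_2,\binom{d_1}2\Big\}.\]

It remains to bound the last two terms. For $j=4,5,6$, let $D_j\subset X\times X$ be the closure of the set of pairs of distinct points with the same image in $\PP^j$. These have pure dimension $6-j$ when non-empty, and their degrees with respect to $\cO_{\PP^j}(1)$ are $2d_1$, $2\deg\Gamma$ and $2\gamma_0$. For $j=4,5$, the difference of the two values of $x_{j+1}$ is a section of $\cO(1)$ on $D_j$. It vanishes on $D_{j+1}$ and on no component of $D_j$. Hence $\gamma_0\leq\deg\Gamma\leq d_1$. A reduced plane curve of degree at most $d_1$ has at most $\binom{d_1}2$ nodes, so Theorem \ref{thm:curves} gives $1+M(\Gamma)\leq2+\binom{d_1}2<3+e$.
\end{proof}

\begin{cor}\label{cor:ci}
Let $X\subset\PP^5$ be a smooth complete intersection of type $(a,b)$, with $a,b>1$. Put
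\begin{gather*}
\beta_j=\binom{ab-1}{j}-\binom{ab-a}{j}-\binom{ab-b}{j}+\binom{ab-a-b}{j},\\
d_1=\tfrac12\,ab(a-1)(b-1),\qquad d_2=\binom{d_1-1}2-\beta_4 .
\end{gather*}
If $(a,b)=(2,2)$, then $M(X)=4$. Otherwise
\[M(X)=2+\binom{d_2-1}{2}+\binom{d_1-1}3-(d_1-4)d_2-\beta_5-120\binom a4\binom b4 .\]
\end{cor}

\begin{proof}
We have $\omega_X=\cO_X(a+b-6)$. Lemma \ref{lem:cond} and the Koszul complex give
\[P_{Y_1}(t)=d_1\binom{t+1}2+(1-\beta_4)t+1+\beta_5 .\]
Applying $\partial_2$, we find $P_{Y_2}(t)=d_2t-(d_1-4)d_2+\binom{d_1-1}3-\beta_5$. Then $d_3=\binom{d_2-1}2-1+P_{Y_2}(0)$.

To find $q$, take the divided differences of orders $0,1,2,3$ of the two equations with respect to $x_5$, at values $t_1,\dots,t_4$. If $a\leq3$ or $b\leq3$, one of them is a non-zero constant, and $q=0$. Otherwise they are eight forms in $x_0,\dots,x_4,t_1,\dots,t_4$, of degrees $a-i$ and $b-i$ for $0\leq i\leq3$. The equations are monic in $x_5$, so these forms have no common zero in $\PP^8$ with $x_0=\dots=x_4=0$. Their common zeros are thus the ordered fibres over the quadruple points, and are simple because the crossings are normal. B\'ezout's theorem gives $q=24\binom a4\binom b4$.

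Theorem \ref{thm:threefolds} now settles the case $ab\geq8$. For types $(2,3)$ and $(2,2)$, the values of $(d,d_1,d_2,d_3)$ are $(6,6,6,6)$ and $(4,2,0,0)$, and Proposition \ref{prop:max} applies.
\end{proof}

For types $(2,3)$, $(3,3)$ and $(4,4)$, the values are $9$, $3759$ and $1994583$.

\begin{ex}\label{ex:flag}
Embed $\PP^1\times\PP^1\times\PP^1$ and the flag variety of $\PP^2$ anticanonically. Both have Hilbert polynomial $(2t+1)^3$, with $c_1^3=48$ and $c_1c_2=24$, but $c_3$ equals $8$ and $6$ respectively. In Kleiman's quadruple point formula \cite{kleiman}, the number $c_3(X)$ enters $24q$ only through the term $12c_3(X)$. So the two values of $q$ differ by $1$, and the two regularities differ by $5$.
\end{ex}

\section{The regularity of gins of general complete intersections}

In dimension greater than three we do not classify the singularities of the iterated double loci. We show instead that, for general equations, they contribute through conditions on boundedly many jets of bounded order.

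\subsection{Iterating the recursion}
Let $X\subset\PP^r$ be smooth of dimension $n\leq r-2$, in generic coordinates. To each word $w=p_1\cdots p_i$ in the non-negative integers, of length $|w|=i\leq r-1$, we attach an integer $g(w)$ and a scheme $X(w)\subset\PP^{r-i}$ that is empty or of codimension at least $2$. For the empty word, $X(w)=X$. Given $X(w)$, write the ideal of $X(w)_p$ as $F\cdot I$, where $F$ is its greatest common divisor. Put $g(wp)=\deg F$, and let $X(wp)$ be defined by $I$.

Call $w$ \emph{active} if $g(w)>0$ or $X(w)\neq\emptyset$, and put
\[\delta(p_1\cdots p_i)=\sum_{j\leq i}\big(p_j+g(p_1\cdots p_j)\big).\]
Proposition \ref{prop:rec} and \eqref{eq:div} give
\begin{equation}\label{eq:words}
M(X)=\max\{\delta(w): g(w)>0\}.
\end{equation}
Since $H_Z\equiv\sum_pu^pH_{Z_p}$ modulo polynomials in $u$, we also have
\begin{equation}\label{eq:hilb}
H_X(u)\equiv\sum_w\ \sum_{l=\delta(w)-g(w)}^{\delta(w)-1}\frac{u^l}{(1-u)^{r-|w|}} .
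\end{equation}

\subsection{Reduction to jets}
Fix a smooth projective variety $V\subset\PP^r$ of dimension $n+c$. For $m\geq1$, let $\cJ_m$ be the variety of $m$-jets of smooth $n$-dimensional germs in $V$. It has dimension $n+c\binom{n+m}n$, and $\cJ_{m+1}\to\cJ_m$ is a bundle of affine spaces. Let $\cJ^{(k)}$ be the set of $k$-tuples of smooth formal $n$-dimensional germs in $V$, centred at distinct points.

A \emph{cylinder} in $\cJ^{(k)}$ is the preimage of a constructible subset of some $(\cJ_m)^k$. It has a well-defined codimension, and we call it \emph{negligible} if this exceeds $nk$. A statement holds for \emph{almost every} $X$ if there are finitely many negligible cylinders such that it holds for each smooth $n$-dimensional $X\subset V$, in generic coordinates, with no tuple of germs in one of them.

The construction of $X(w)$ can be applied to any $\gamma\in\cJ^{(k)}$. At each step we group the germs by their images under $\pi$, apply \eqref{eq:local} to the completed rings, and split off the greatest common divisor at each image point. Call the result $\gamma(w)$. It is undefined if some germ lies at a centre of projection or is not finite over its image.

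The \emph{type} of $\gamma$ with respect to $w$ records whether $\gamma(w)$ is defined. If it is, the type also records, for each step and at the image of each of the $k$ points:
\begin{itemize}
\item the length of the fibre of $\pi$;
\item whether the resulting germ is empty;
\item the intersection number, possibly infinite, of the divisor split off in $\PP^N$ with the line $\Lambda=\{x_1=\dots=x_{N-1}=0\}$.
\end{itemize}

\begin{lem}\label{lem:type}
For given $k$ and $w$, the set $\cJ^{(k)}$ is a finite union of a negligible cylinder and cylinders on which the type is constant.
\end{lem}

\begin{proof}
Consider the cylinder over an irreducible locally closed set $W\subset(\cJ_m)^k$. It suffices to show that the type is constant outside a subcylinder of larger codimension, since we can then repeat the argument $nk+1$ times.

After shrinking $W$, the cylinder is the set of $\CC$-points of a domain $R$. This is the polynomial ring, over the coordinate ring of $W$, in the Taylor coefficients of order greater than $m$. The germs are then defined by power series with coefficients in $R$. Say that a statement holds \emph{generically} if it holds at all points where some non-zero $h\in R$ does not vanish. As $h$ involves finitely many variables, it is enough to show that the type is generically constant.

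For $y=(y_1,\dots,y_N)$, put $R\langle y\rangle=\bigcup_{h\neq0}R_h[[y]]$; such rings of Eisenstein power series are used for instance in \cite{BCR}. Weierstrass division holds in $R_h[[y]]$ once the leading coefficient of the divisor is inverted. So the usual proof shows that $R\langle y\rangle$ is Noetherian. It is local, and its maximal ideal is generated by the regular sequence $y$. Hence it is regular, and factorial. We carry out the construction of $\gamma(w)$ over these rings, and check that each step generically commutes with specialization.

(1) The order of a power series is generically preserved. So are the coincidences among the images of the $k$ points, and their incidences with the centres, the charts and $\Lambda$.

(2) An ideal of height at least $e$ generically specializes to one of height at least $e$; here the unit ideal has infinite height. Indeed, after adding $N-e$ general $\CC$-linear forms, the ideal contains a power of $(y)$, and this is expressed by finitely many identities. In particular greatest common divisors specialize.

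(3) By (2) and the Buchsbaum--Eisenbud criterion \cite[Theorem 20.9]{eisenbud}, a finite free resolution generically specializes to a resolution. So the kernel of a matrix specializes to the kernel of the specialized matrix.

(4) Let $I\subset R\langle y,t\rangle$ be a proper ideal. If $I\subset(y)$, then no specialization is finite over $\CC[[y]]$. Otherwise $I$ contains a Weierstrass polynomial in $t$. Division by it gives a presentation of $R\langle y,t\rangle/I$ over $R\langle y\rangle$, and expresses the powers of $t$ in terms of the generators. These data specialize generically. For a finite product of such quotients, the ideal \eqref{eq:local} is a coordinate projection of the kernel of a matrix formed from these data, so it specializes by (3).

There are finitely many steps, and the type is read off from (1).
\end{proof}

We use integration of constructible functions against the Euler characteristic $\chi$, for which Fubini's theorem holds. Let $j_m$ denote the map from $X^k$ to $(\cJ_m)^k$.

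\begin{defn}
A rule assigning to almost every $X$ a function on $X^k$ is \emph{tame} if it is a finite sum of functions
\[v\longmapsto\int_{v'\in X^l}\psi\big(j_m(v,v')\big)\,d\chi ,\]
where $\psi$ is a $\QQ$-valued constructible function on $(\cJ_m)^{k+l}$ that does not depend on $X$. For $k=0$ we speak of a tame number.
\end{defn}

Tame functions are closed under sums, products, pullback along coordinate projections, and integration over some of the variables. If a tame function takes values in a fixed finite set, then the indicator function of each level set is tame, by Lagrange interpolation.

\begin{prop}\label{prop:tame}
There is a finite set of words containing all active words of almost every $X$. Each $g(w)$ is a tame number.
\end{prop}

\begin{proof}
We define finite subsets $A_w(z)$ of $X$ for $z\in X(w)$, and $B_w(z)$ for $z\in\pi(X(w))$. For the empty word, $A_w(z)=\{z\}$. Let $B_w(z)$ be the union of the disjoint sets $A_w(z')$ over the points $z'\in X(w)$ above $z$. Let $A_{wp}(z)=B_w(z)$ for $z\in X(wp)$. By Lemma \ref{lem:focal}, these sets have at most $r^{|w|+1}$ elements.

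Let $\gamma$ be the tuple of germs of $X$ at $B_w(z)$. By induction, $\gamma(w)$ is the completion of $X(w)$ along the fibre over $z$, and $\gamma(wp)$ is the completion of $X(wp)$ at $z$. By Lemma \ref{lem:type}, the lengths of the fibres of $X(w)$ are therefore bounded for almost every $X$. This bounds the $p$ for which $wp$ is active, and the first assertion follows by induction on $|w|$.

Let $\alpha_{w,k}$ be the indicator function of the tuples in $X^k$ that list some $A_w(z)$ without repetition. Define $\beta_{w,k}$ in the same way using the sets $B_w(z)$. We show that these are tame, by induction on $|w|$. The claim is clear for $\alpha$ and the empty word.

Suppose that the $\alpha_{w,l}$ are tame. Write $\bar v$ for the image of $v\in X$ in $\PP^{r-|w|-1}$, and use brackets for indicator functions. The number of points of $X(w)$ above $\bar v$ is
\[\nu(v)=\sum_l\frac1{l!}\int_{v'\in X^l}\alpha_{w,l}(v')\,[\bar v'_1=\bar v]\,d\chi .\]
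This function is tame and bounded by $r$. For distinct $v_1,\dots,v_k$ with the same image, we have
\[\beta_{w,k}(v)=\sum_{\{I_1,\dots,I_s\}}[\nu(v_1)=s]\prod_{i=1}^s\alpha_{w,|I_i|}(v_{I_i}),\]
where the sum is over the partitions of $\{1,\dots,k\}$. On all other tuples $\beta_{w,k}$ vanishes. So $\beta_{w,k}$ is tame. Next, $\alpha_{wp,k}$ is the product of $\beta_{w,k}$ and $[\gamma(wp)\neq\emptyset]$. The second factor is a function of the type, so $\alpha_{wp,k}$ is tame by Lemma \ref{lem:type}.

Finally, the divisor of degree $g(wp)$ does not contain $\Lambda$, since it misses the centre of projection on $\Lambda$. Hence
\[g(wp)=\sum_k\frac1{k!}\int_{X^k}\beta_{w,k}\,\mu\,d\chi ,\]
where $\mu$ is the last intersection number recorded in the type, replaced by $0$ if it is infinite or undefined. So $g(wp)$ is tame.
\end{proof}

\subsection{Polynomiality}
Let $X_f\subset V$ be cut out by forms $f=(f_1,\dots,f_c)$ of degrees $a=(a_1,\dots,a_c)$. The use of tautological bundles in the next proof follows G\"ottsche's method for counting singular curves \cite{gottsche}.

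\begin{lem}\label{lem:count}
Let $W\subset(\cJ_m)^l$ be constructible. If all the $a_j$ are large and $f$ is general, then the Euler characteristic of $\{v\in X_f^l:j_m(v)\in W\}$ is given by a polynomial in $a$. If $W$ defines a negligible cylinder, then no tuple of distinct points of $X_f$ has its jets in $W$.
\end{lem}

\begin{proof}
Splitting according to the coincidences among the points, we may assume that the $l$ jets have distinct centres. Their union is a scheme of length $s=l\binom{n+m}n$, so we have a morphism $W\to\Hilb^s(V)$. Let $\cO(t)^{[s]}$ be the tautological bundle whose fibre at a subscheme is the space of sections of $\cO(t)$ on it. Put $E=\bigoplus_j\cO(a_j)^{[s]}$, a bundle of rank $cs$. If all $a_j\geq s$, then $E$ is generated by the sections $\sigma_f$ defined by the tuples $f$.

When $X_f$ is smooth of dimension $n$, an element of $\cJ_m$ is contained in $X_f$ if and only if it is a jet of $X_f$. So the set in question is identified with the zero locus of $\sigma_f$ on $W$. In the negligible case $\dim W<cs$, and a general $\sigma_f$ has no zero on $W$.

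In general we compactify, resolve singularities, and use induction on the dimension together with the additivity of $\chi$. This replaces $W$ by an integer combination of smooth projective varieties $Y\to\Hilb^s(V)$. By the theorems of Bertini and Gauss--Bonnet, the zero locus of a general $\sigma_f$ on $Y$ has Euler characteristic
\[\int_Yc(T_Y)\,c(E)^{-1}c_{cs}(E).\]
The Koszul complex of $\PP^r$ gives $\sum_i(-1)^i\binom{r+1}i\operatorname{ch}\cO(t-i)^{[s]}=0$. So $\operatorname{ch}\cO(t)^{[s]}$ is a polynomial in $t$, and the integral is a polynomial in $a$.
\end{proof}

From now on $V$ is a complete intersection of fixed type, possibly $\PP^r$ itself. We take $X=X_f$, and assume that the coefficients of the equations of $V$ and of $f$ are algebraically independent over $\QQ$. A very general change of coordinates preserves this independence, and any two independent families of coefficients differ by an automorphism of $\CC$. So $X$ is in generic coordinates, and $M(X)$ is the value of $M$ on a general complete intersection of its type.

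We next show that a single word attains the maximum in \eqref{eq:words}. Let $w_*=0^{r-n-2}1^n0$, and put $d=\deg X$ and $\kappa_j=2^{1-2^j}$. The size $\kappa_nd^{2^n}$ that appears below is the one predicted at the end of \cite{AKS2}.

\begin{lem}\label{lem:dom}
Suppose that $c\geq2$. If all the $a_j$ are large, then $M(X)=\delta(w_*)$.
\end{lem}

\begin{proof}
All estimates are for $\min a_j\to\infty$. By Proposition \ref{prop:tame} and Lemma \ref{lem:count}, the active words lie in a fixed finite set.

\emph{An upper bound.} For dimension reasons, $g(w)=0$ when $|w|<r-n-1$. Say that $w$ has \emph{level} $j$ if $|w|=r-n-1+j$. For $0\leq j\leq n$, let $G_j$ be the sum of the $g(w)$ of level $j$. We claim that
\begin{equation}\label{eq:upper}
G_j\leq(\kappa_j+o(1))\,d^{2^j}.
\end{equation}
The series $(1-u)^{n+1}H_X(u)$ is a sum of $d$ monomials $u^{l_1},\dots,u^{l_d}$ with $l_i<d$. Comparing coefficients of $(1-u)^{j-n-1}$ in \eqref{eq:hilb} gives
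\[(-1)^j\sum_{i=1}^d\binom{l_i}j=\sum_{s=0}^j(-1)^s\sum_{w\text{ of level }j-s}\ \sum_{l=\delta(w)-g(w)}^{\delta(w)-1}\binom ls .\]
The term $s=0$ is $G_j$, so $G_0=d$. Let $j\geq1$ and assume \eqref{eq:upper} at lower levels. Then a word of level $i<j$ has $\delta(w)=O(d^{2^i})$ and $\delta(w)-g(w)=o(d^{2^i})$. So the term $s=1$ has absolute value at most $G_{j-1}^2/2+o(d^{2^j})$. A term with $s\geq2$ is $O(d^{(s+1)2^{j-s}})=o(d^{2^j})$. The left side is negative for $j=1$, and is $O(d^{j+1})=o(d^{2^j})$ for $j\geq2$. Since $\kappa_j=\kappa_{j-1}^2/2$, the claim follows.

\emph{A lower bound.} Let $Y_0$ be the image of $X$ in $\PP^{n+2}$, and define $Y_{i+1}=Y_i^+$ as in Lemma \ref{lem:double}. By that lemma and induction, $X(0^{r-n-2}1^i)$ contains $Y_i$ and is generically reduced along it. The set $Y_n\subset\PP^2$ is finite, so $g(w_*)\geq|Y_n|$.

A \emph{tree} is a family of points $v_\eta\in\AA^r=\{x_0\neq0\}$, indexed by $\eta\in\{0,1\}^n$, with the following property. If $i$ is the last position in which $\eta$ and $\eta'$ differ, then $v_\eta$ and $v_{\eta'}$ have the same image in $\PP^{n+2-i}$ and different images in $\PP^{n+3-i}$. A tree of points of $X$ determines a point of $Y_n$.

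Let $U_0\subset Y_0$ be a dense open set over which $X\to Y_0$ is injective. Lemma \ref{lem:double} gives dense open sets $U_i\subset Y_i$ whose points have exactly two preimages in $Y_{i-1}$, both in $U_{i-1}$. Here $U_n=Y_n$. So each point of $Y_n$ comes from at most $2^{2^n-1}=1/\kappa_n$ trees in $X$.

The trees form an open subset of a linear space of dimension $(r-n)2^n$. Lying in $X$ imposes the same number of equations. Specialize the equations of $V$ to polynomials with distinct roots in the single variables $x_{n+c+1},\dots,x_r$. Specialize each $f_j$ to a product of general affine linear forms in $x_1,\dots,x_{n+c}$. For each $j$, assign distinct factors of $f_j$ to the $2^n$ indices $\eta$. This gives general $n$-planes $L_\eta\subset\AA^{n+c}$.

The linear equations for a tree in $\AA^{n+c}$ with $v_\eta\in L_\eta$ have exactly one solution. Indeed, the $L_\eta$ project isomorphically to general hyperplanes of $\AA^{n+1}$. These meet in pairs in planes that project isomorphically to general hyperplanes of $\AA^n$, and so on, down to two lines in $\AA^2$. By a dimension count, the solution is a tree, and no $v_\eta$ lies on an unassigned factor. Since $c\geq2$, the definition of a tree does not involve $x_{n+c+1},\dots,x_r$, so we may lift each $v_\eta$ to any of the $\deg V$ sheets. We obtain
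\[(\deg V)^{2^n}\prod_ja_j(a_j-1)\cdots(a_j-2^n+1)=(1-o(1))\,d^{2^n}\]
simple solutions, and they persist when the equations become general. Hence
\[g(w_*)\geq(\kappa_n-o(1))\,d^{2^n}.\]

Comparing with \eqref{eq:upper}, we see that every other active word has $\delta(w)=o(d^{2^n})$. The lemma now follows from \eqref{eq:words}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
The case of hypersurfaces is trivial. Otherwise fix some of the degrees, possibly none, and let $V$ be the complete intersection of that type. By Proposition \ref{prop:tame} and Lemma \ref{lem:count}, when the remaining degrees are large, the active words lie in a fixed finite set and each $g(w)$ is a polynomial in those degrees.

If at least two degrees remain, then $M_n=\delta(w_*)$ is eventually a polynomial, by Lemma \ref{lem:dom}. If one remains, each $g(w)$ is eventually zero or eventually positive. Then \eqref{eq:words} is the maximum of finitely many polynomials in one variable, and so it is again eventually a polynomial.

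A common threshold $a_0$ is found by induction on the number of free degrees. Let $a'$ be a threshold beyond which $M_n$ is a polynomial in all of them. Outside that region, some $a_j$ takes one of the finitely many values less than $a'$. Each of the resulting functions of fewer variables has a threshold by induction. Take $a_0$ to be the largest of these thresholds and $a'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahn} J. Ahn, \emph{The degree-complexity of the defining ideal of a smooth integral curve}, J. Symbolic Comput. \textbf{43} (2008), 422--441.

\bibitem{AKS1} J. Ahn, S. Kwak and Y. Song, \emph{The degree complexity of smooth surfaces of codimension 2}, J. Symbolic Comput. \textbf{47} (2012), 568--581.

\bibitem{AKS2} J. Ahn, S. Kwak and Y. Song, \emph{Generic initial ideals of singular curves in graded lexicographic order}, J. Algebra \textbf{372} (2012), 584--594; arXiv:1108.0045.

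\bibitem{ABO} A. Alzati, E. Ballico and G. Ottaviani, \emph{The theorem of Mather on generic projections for singular varieties}, Geom. Dedicata \textbf{85} (2001), 113--117.

\bibitem{BCR} A. Belotto da Silva, O. Curmi and G. Rond, \emph{On rank theorems for morphisms of local rings}, preprint, 2022.

\bibitem{CS} A. Conca and J. Sidman, \emph{Generic initial ideals of points and curves}, J. Symbolic Comput. \textbf{40} (2005), 1023--1038.

\bibitem{eisenbud} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, New York, 1995.

\bibitem{franchetta} A. Franchetta, \emph{Sulla curva doppia della proiezione di una superficie generale dell'$S_4$ da un punto generico su un $S_3$}, Rend. Accad. Naz. Lincei (8) \textbf{2} (1947).

\bibitem{gottsche} L. G\"ottsche, \emph{A conjectural generating function for numbers of curves on surfaces}, Comm. Math. Phys. \textbf{196} (1998), 523--533.

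\bibitem{green} M. Green, \emph{Generic initial ideals}, in Six Lectures on Commutative Algebra, Progr. Math. \textbf{166}, Birkh\"auser, Basel, 1998, 119--186.

\bibitem{harris} J. Harris, \emph{Curves in Projective Space}, with the collaboration of D. Eisenbud, Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem{kleiman} S. Kleiman, \emph{Multiple-point formulas I: Iteration}, Acta Math. \textbf{147} (1981), 13--49.

\bibitem{KLU} S. Kleiman, J. Lipman and B. Ulrich, \emph{The multiple-point schemes of a finite curvilinear map of codimension one}, Ark. Mat. \textbf{34} (1996), 285--326.

\bibitem{mather} J. Mather, \emph{Generic projections}, Ann. of Math. \textbf{98} (1973), 226--245.

\bibitem{MP} E. Mezzetti and D. Portelli, \emph{A tour through some classical theorems on algebraic surfaces}, An. \c{S}tiin\c{t}. Univ. Ovidius Constan\c{t}a Ser. Mat. \textbf{5} (1997), 51--78.

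\bibitem{ran} Z. Ran, \emph{The (dimension $+2$)-secant lemma}, Invent. Math. \textbf{106} (1991), 65--71.

\end{thebibliography}
\end{document}
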